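# A short proof of quenched large deviations for Glauber evolution with Kac interaction and random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benois, Mourragui, Orlandi, Saada and Triolo proved an almost sure large deviation principle for the magnetization trajectories of the random field Kac model under Glauber dynamics. We give a short, self-contained proof of their theorem. Near a given trajectory the spins can be replaced by independent ones, and an explicit change of variables identifies the Legendre transform of their free energy with the rate functional. No hydrodynamic limit and no smoothing of trajectories is needed. The proof covers every bounded distribution of the field and every continuous Kac potential.

*Key words:* Glauber dynamics; Kac interaction; random field; large deviations.

*Mathematics Subject Classification:* 60K35, 82C22, 60F10.

## 1. Introduction

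We consider Ising spins on a discrete torus of side $\gamma^{-1}$. They interact through a Kac potential [KUH] of range $\gamma^{-1}$ and strength $\gamma^d$, feel an i.i.d. magnetic field, and flip according to a Glauber dynamics. For background on such models see [P].

Without the field, the large deviations of the magnetization trajectory as $\gamma\to0$ were obtained by Comets [C]. Benois, Mourragui, Orlandi, Saada and Triolo [BMOST] proved the quenched principle for a field with finitely many values, writing out the case of two. They color each site by its field, so that the colored magnetizations form a mean field system. Their upper bound uses two exponential martingales. Their lower bound uses the hydrodynamic limit of perturbed dynamics, followed by three successive approximations of a trajectory of finite cost, in the manner of [QRV]. These approximations are delicate, because the Lagrangian is singular where the spins of one color are saturated.

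In this paper we prove the same theorem, with the same rate functional and topology, in three steps.

1. Near a fixed trajectory we freeze the local field at the value produced by that trajectory. The spins become independent, at a negligible exponential cost.
2. The Laplace transform of one frozen spin, tested against a function $f$, solves a linear system of two differential equations. Writing its solution as $e^{W\pm V}$ gives an explicit bijection $f\leftrightarrow V$. This bijection turns the Legendre transform of the free energy into the variational formula for the rate functional.
3. Both bounds then follow from Cramér's argument for sums of bounded independent vectors.

The singularities of the Lagrangian never have to be estimated, and the compactness of the level sets follows from the bounds.

The ingredients are classical. The coloring is taken from [BMOST]. Freezing the interaction, and identifying the rate through a variational formula, go back to Dawson and Gärtner [DG]. Müller [Mu] extended their approach to diffusions with local mean field interaction in a random environment. These two papers are the closest to ours in method. The logarithmic transformation is that of Hopf, Cole and Fleming [F], and Kraaij [K1] uses the related Doob transform to identify Lagrangians of independent processes. Lemma 6.1 is a case of the Gärtner–Ellis theorem [DZ], which we prove by the usual quadratic regularization of convex analysis. Our contribution is to combine these ideas so that, for two-state spins, their analytic part reduces to the identity (4.4).

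There are other routes to large deviations for mean field jump processes. One proves a Sanov theorem on path space, applies Varadhan's lemma, contracts, and then identifies the contracted rate [L], [DD], [BS]. Another proves a comparison principle for a Hamilton–Jacobi equation [FK], [K2]; see [CK] for the random field Curie–Weiss model. MacLaurin [M] treats a wide class of spatially structured jump processes by proving a principle for the fluxes and contracting it. We need none of these intermediate results, and we assume no large deviation theorem.

Section 2 contains the model and the results, and Section 3 the rate functional. The frozen dynamics is studied in Section 4. The upper and lower bounds are proved in Sections 5 and 6. Two measure-theoretic proofs are given in the Appendix.

## 2. The model and the main results

**The space of configurations.** Let $\Lambda=\mathbb R^d/\mathbb Z^d$, with Lebesgue measure $\lambda$. For $\gamma^{-1}\in\mathbb N$ let $\Lambda_\gamma=\mathbb Z^d/\gamma^{-1}\mathbb Z^d$, identified with a cube of $\mathbb Z^d$. Its cardinality is $n=\gamma^{-d}$. Configurations are elements $\sigma$ of $\{-1,1\}^{\Lambda_\gamma}$.

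**The disorder.** Under $\mathbb P$, the variables $\alpha(x)$, $x\in\mathbb Z^d$, are independent, with a common law $p$ whose support $K\subset\mathbb R$ is compact.

**The Kac potential and the energy.** Let $J:\Lambda\to\mathbb R$ be continuous and even, of any sign, and let $\theta\in\mathbb R$. The energy is
$$H(\sigma)=-\frac1{2n}\sum_{x,y}J(\gamma(x-y))\sigma(x)\sigma(y)-\theta\sum_x\alpha(x)\sigma(x).$$
The inverse temperature is absorbed in $J$ and $\theta$.

**The Glauber dynamics.** Let $\sigma^x$ be $\sigma$ flipped at $x$. The spin at $x$ flips at rate
$$c_x(\sigma)=\frac{e^{-\Delta_x/2}}{2\cosh(\Delta_x/2)},\qquad \Delta_x=H(\sigma^x)-H(\sigma).$$
We observe the process on a fixed interval $[0,T]$.

**The measure spaces.** For a compact metric space $S$, let $\mathcal M(S)$ be the set of signed measures of total variation at most one. It is weak\* compact, and it is metrized by
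$$\rho(\mu,\mu')=\sum_{k\ge1}2^{-k}|\langle\mu-\mu',G_k\rangle|,$$
where $(G_k)$ is dense in the unit ball of $\mathcal C(S)$. The space $D([0,T],\mathcal M(S))$ carries the Skorohod topology. We also use the uniform distance $\rho_{[0,T]}(\mu,\mu')=\sup_t\rho(\mu_t,\mu'_t)$ and its open balls $\mathcal V_\delta(\mu)$. The uniform distance dominates the Skorohod distance. The empirical magnetization is
$$\pi^\gamma(\sigma)=\frac1n\sum_x\sigma(x)\delta_{\gamma x}\in\mathcal M(\Lambda).$$

**The initial condition.** We fix deterministic configurations $\sigma^\gamma$ and a measurable $m_0:\Lambda\to[-1,1]$ such that
$$\pi^\gamma(\sigma^\gamma)\longrightarrow m_0\lambda\qquad\text{as }\gamma\to0. \tag{2.1}$$
Given $\alpha$, let $P^\gamma$ be the law of the process started from $\sigma^\gamma$, and let $\pi^\gamma=(\pi^\gamma(\sigma_t))_{t\le T}$.

**Theorem 2.1.** *Assume (2.1). For $\mathbb P$-almost every $\alpha$, and all closed $\mathcal F$ and open $\mathcal A$ in $D([0,T],\mathcal M(\Lambda))$,*
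$$\limsup_{\gamma\to0}\gamma^d\log P^\gamma(\pi^\gamma\in\mathcal F)\le-\inf_{\mathcal F}\widetilde I_{m_0},\qquad 
\liminf_{\gamma\to0}\gamma^d\log P^\gamma(\pi^\gamma\in\mathcal A)\ge-\inf_{\mathcal A}\widetilde I_{m_0}.$$
*The functional $\widetilde I_{m_0}$, defined in (2.2), does not depend on $\alpha$. It is non-negative and lower semicontinuous, with compact level sets. If $\widetilde I_{m_0}(\pi)<\infty$, then $\pi$ is continuous and $\pi_t=m_t\lambda$, where $|m_t|\le1$ and $m_t=m_0+\int_0^t\dot m_{t'}\,dt'$ for some $\dot m\in L^1([0,T]\times\Lambda)$.*

The main theorem of [BMOST] is the case where $K$ is finite, $m_0$ is continuous, and $J$ is $\mathcal C^1$ with integral one. Remark 3.3 checks that the rate functionals agree.

**The colored particle system.** Set
$$Z=\Lambda\times K,\qquad \nu=\lambda\otimes p,\qquad z_x=(\gamma x,\alpha(x)),\qquad \mu^\gamma(\sigma)=\frac1n\sum_x\sigma(x)\delta_{z_x}\in\mathcal M(Z).$$
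Write $\mu^\gamma=(\mu^\gamma(\sigma_t))_{t\le T}$, and regard $m_0$ as a function on $Z$.

**Theorem 2.2.** *Assume (2.1). For $\mathbb P$-almost every $\alpha$, the two bounds of Theorem 2.1 hold for $\mu^\gamma$ in $D([0,T],\mathcal M(Z))$, with the functional $I_{m_0}$ of Definition 3.1. This functional is lower semicontinuous and has compact level sets.*

Let $\Pi$ send a trajectory in $\mathcal M(Z)$ to the trajectory of its marginals on $\Lambda$, and define
$$\widetilde I_{m_0}(\pi)=\inf\{I_{m_0}(\mu):\ \Pi\mu=\pi\}. \tag{2.2}$$

**Proof of Theorem 2.1 from Theorem 2.2.** The map $\Pi$ is continuous and $\pi^\gamma=\Pi\mu^\gamma$, so the bounds follow by taking preimages. A finite infimum in (2.2) is attained. Hence $\{\widetilde I_{m_0}\le b\}=\Pi\{I_{m_0}\le b\}$, which is compact. The last assertion follows by integrating (3.4) and (3.6) below with respect to $p$. ∎

## 3. Rate functional

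For $\mu\in\mathcal M(Z)$, $s=\pm1$ and $h\in\mathbb R$, put
$$h_\mu(r,a)=\theta a+\int_Z J(r-r')\,\mu(dr',da'),\qquad c(s,h)=\frac{e^{-sh}}{2\cosh h}\in(0,1).$$
Computing $\Delta_x$ gives
$$c_x(\sigma)=c\big(\sigma(x),\ h_{\mu^\gamma(\sigma)}(z_x)-J(0)\sigma(x)/n\big). \tag{3.1}$$
The functions $h_\mu$ are equicontinuous, and their value at each point is continuous in $\mu$. So $\mu\mapsto h_\mu\in\mathcal C(Z)$ is continuous, and by compactness
$$\omega(\delta):=\delta+\sup_{\rho(\mu,\mu')\le\delta}\|h_\mu-h_{\mu'}\|_\infty\longrightarrow0\qquad\text{as }\delta\to0 .$$

For real $h,m,v,g$ define
$$B(h,m,v)=\sum_{s=\pm1}\frac{1+sm}{2}\,c(s,h)\,(e^{-2sv}-1), \tag{3.2}$$
$$L(h,m,g)=\sup_{v\in\mathbb R}\{gv-B(h,m,v)\}. \tag{3.3}$$
The function $B$ is affine in $m$, and $B\le e^{2|v|}-1$ when $|m|\le1$. Taking $v=0$ shows that $L\ge0$. If $|m|>1$, one of the exponentials in (3.2) has a negative coefficient, so $L=+\infty$.

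Write $Z_T=[0,T]\times Z$ and $\nu_T=dt\otimes\nu$. For a trajectory $\mu$ and $f\in\mathcal C(Z_T)$ set
$$[\mu,f]=\int_0^T\langle\mu_t,f_t\rangle\,dt .$$
By bounded convergence this is continuous in $\mu$ for $\rho_{[0,T]}$. When $\mu$ is fixed, $h$ denotes the function $(t,z)\mapsto h_{\mu_t}(z)$.

**Definition 3.1.** *A trajectory $\mu\in D([0,T],\mathcal M(Z))$ is admissible if there is $\dot\phi\in L^1(\nu_T)$ such that, for all $t$,*
$$\mu_t=\phi_t\nu,\qquad \phi_t=m_0+\int_0^t\dot\phi_{t'}\,dt'. \tag{3.4}$$
*In that case*
$$I_{m_0}(\mu)=\int_{Z_T}L(h,\phi,\dot\phi)\,d\nu_T . \tag{3.5}$$
*Otherwise $I_{m_0}(\mu)=+\infty$.*

From now on we write $I=I_{m_0}$. If $I(\mu)<\infty$, then $t\mapsto\phi_t$ is continuous in $L^1(\nu)$ and $|\phi|\le1$ almost everywhere. Hence $\mu$ is continuous and
$$|\phi_t|\le1\quad\nu\text{-a.e., for every }t. \tag{3.6}$$

The next lemma and Proposition 3.4 are proved in the Appendix.

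**Lemma 3.2.** *On a finite measure space, let $h,m$ be bounded and measurable and let $g$ be integrable. Then*
$$\sup_{V\text{ bounded measurable}}\int\{gV-B(h,m,V)\}=\int L(h,m,g).$$

**Remark 3.3.** Let $K=\{a_1,\dots,a_N\}$, with probabilities $p_i>0$. A measure on $Z$ is then an $N$-tuple of measures on $\Lambda$, and $\mu^\gamma$ is the tuple of colored magnetizations of [BMOST]. There the colored rate functional is infinite, except on absolutely continuous trajectories of densities $u_i$ with $|u_i|\le1$ and $u_i(0)=p_im_0$. On these it is the time integral of
$$\sup_{V_i\in L^\infty(\Lambda)}\sum_i\int_\Lambda\Big\{V_i\dot u_i-\tfrac12(p_i-u_i\tanh A_i)(\cosh2V_i-1)-\tfrac12(p_i\tanh A_i-u_i)\sinh 2V_i\Big\}\,d\lambda,$$
where $A_i=J*\sum_ju_j+\theta a_i$. Since $c(s,h)=(1-s\tanh h)/2$, we have
$$2B(h,m,v)=(1-m\tanh h)(\cosh 2v-1)+(\tanh h-m)\sinh 2v .$$
With $u_i=p_i\phi(\cdot,a_i)$, Lemma 3.2 shows that the supremum equals $\int_ZL(h_t,\phi_t,\dot\phi_t)\,d\nu$. So their functional is (3.5). Both are infinite unless $|u_i|\le p_i$, so it does not matter whether trajectories take values in $\mathcal M(Z)$ or in $\mathcal M(\Lambda)^N$. Thus Theorem 2.2 contains their colored large deviation principle, and (2.2) is their $\widetilde I_{m_0}$.

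Let $\mathcal T$ be the space of $V\in\mathcal C(Z_T)$ with $\dot V=\partial_tV\in\mathcal C(Z_T)$ and $V_T=0$.

**Proposition 3.4.** *Let $\mu$ be a continuous trajectory. Suppose that $[\mu,f]=\int\phi f\,d\nu_T$ for all $f\in\mathcal C(Z_T)$, where $|\phi|\le1$. Then*
$$I(\mu)=\sup_{V\in\mathcal T}\Big\{\Theta(V)-\int B(h,\phi,V)\,d\nu_T\Big\},\qquad \Theta(V):=-\int m_0V_0\,d\nu-\int\phi\,\dot V\,d\nu_T .$$

## 4. The frozen dynamics and Radon–Nikodym derivative

The randomness of the field enters only through the following lemma.

**Lemma 4.1.** *For $\mathbb P$-almost every $\alpha$ and all $G\in\mathcal C(Z)$,*
$$\frac1n\sum_xG(z_x)\to\int G\,d\nu,\qquad \frac1n\sum_x\sigma^\gamma(x)G(z_x)\to\int m_0G\,d\nu .$$

**Proof.** It suffices to treat a countable dense set of functions $G$, hence a single one. Each average differs from its expectation by an average of $n$ bounded, independent, centered variables. The fourth moment of the difference is $O(\gamma^{2d})$, which is summable over $\gamma^{-1}\in\mathbb N$. So the difference tends to zero almost surely. The expectations converge to the stated limits, by Riemann sums and by (2.1), both applied to the continuous function $\int G(\cdot,a)\,p(da)$. ∎

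We fix such an $\alpha$ for the rest of the paper.

Let $\mu$ be a continuous trajectory in $\mathcal M(Z)$. In the *frozen dynamics* the process starts from $\sigma^\gamma$, and the spin at $x$ flips at time $t$ at rate $c(\sigma_t(x),h_{\mu_t}(z_x))$. We denote its law by $P^\gamma_\mu$ and its expectation by $E^\gamma_\mu$. Under $P^\gamma_\mu$ the spins are independent. Let $\mathcal N$ be the total number of flips in $[0,T]$.

**Lemma 4.2.** *If $n\ge|J(0)|/\delta$, then on the event $\{\mu^\gamma\in\mathcal V_\delta(\mu)\}$,*
$$\Big|\log\frac{dP^\gamma}{dP^\gamma_\mu}\Big|\le2\omega(\delta)(\mathcal N+nT).$$

**Proof.** The likelihood ratio of two finite Markov chains with positive flip rates is given by
$$\log\frac{dP^\gamma}{dP^\gamma_\mu}=\sum_{\text{flips }(t,x)}\log\frac{c_x(\sigma_{t-})}{c(\sigma_{t-}(x),h_{\mu_t}(z_x))}-\int_0^T\sum_x\big\{c_x(\sigma_t)-c(\sigma_t(x),h_{\mu_t}(z_x))\big\}\,dt .$$
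On the given event, (3.1) shows that the two fields in each term differ by at most $\omega(\delta)$. This includes the left limits, because $\mu$ is continuous. Both $c(s,\cdot)$ and $\log c(s,\cdot)$ are $2$-Lipschitz, and the bound follows. ∎

The next proposition is the core of the proof.

**Proposition 4.3.** *Let $\mu$ be a continuous trajectory. For every $f\in\mathcal C(Z_T)$ the limit*
$$\Psi_\mu(f)=\lim_{\gamma\to0}\frac1n\log E^\gamma_\mu\, e^{n[\mu^\gamma,f]}$$
*exists, and*
$$I(\mu)=\sup_{f\in\mathcal C(Z_T)}\{[\mu,f]-\Psi_\mu(f)\}. \tag{4.1}$$

**Proof.** Fix $z\in Z$, and let $(s_t)$ be a single spin flipping at rate $c(s_t,h(t,z))$. By the Feynman–Kac formula, the positive functions
$$U_s(t,z)=E\Big[\exp\int_t^Tf(t',z)\,s_{t'}\,dt'\ \Big|\ s_t=s\Big],\qquad s=\pm1,$$
are the unique solution of the linear system
$$\dot U_s+c(s,h)(U_{-s}-U_s)+sfU_s=0,\qquad U_s(T,\cdot)=1. \tag{4.2}$$
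The coefficients are continuous on $Z_T$, so $U_s$ and $\dot U_s$ are too. Write $U_s=e^{W+sV}$, with $V,W\in\mathcal T$. Dividing (4.2) by $U_s$ gives the equivalent system
$$\dot W+s\dot V+B(h,s,V)+sf=0,\qquad s=\pm1. \tag{4.3}$$

Every $V\in\mathcal T$ arises in this way. Indeed, given $V$, the system (4.3) is solved by
$$f=-\dot V-\tfrac12\{B(h,1,V)-B(h,-1,V)\},\qquad W_t=\int_t^TB(h_{t'},0,V_{t'})\,dt' .$$
Moreover $B$ is affine in its second argument, so (4.3) extends from $s=\pm1$ to all real numbers:
$$\dot W+m\dot V+B(h,m,V)+mf=0\qquad\text{for all }m\in\mathbb R. \tag{4.4}$$

By independence and Lemma 4.1,
$$\frac1n\log E^\gamma_\mu\, e^{n[\mu^\gamma,f]}=\frac1n\sum_x\{W_0(z_x)+\sigma^\gamma(x)V_0(z_x)\}\longrightarrow\int(W_0+m_0V_0)\,d\nu=\Psi_\mu(f). \tag{4.5}$$

Suppose first that $[\mu,\cdot]$ has a density $\phi$ with respect to $\nu_T$, with $|\phi|\le1$. Take $m=\phi(t,z)$ in (4.4), integrate over $Z_T$, and use (4.5). The terms in $W$ cancel, leaving
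$$[\mu,f]-\Psi_\mu(f)=\Theta(V)-\int B(h,\phi,V)\,d\nu_T .$$
As $f$ ranges over $\mathcal C(Z_T)$, the function $V$ ranges over all of $\mathcal T$. So (4.1) follows from Proposition 3.4.

Suppose now that there is no such density. Then $I(\mu)=\infty$ by (3.6). By the duality of $L^1$ and $L^\infty$, some continuous $f$ satisfies $[\mu,f]>\int|f|\,d\nu_T$. On the other hand, $|\sigma_t(x)|=1$ and Lemma 4.1 give $\Psi_\mu(kf)\le k\int|f|\,d\nu_T$ for $k>0$. Letting $k\to\infty$ shows that the supremum in (4.1) is infinite too. ∎

## 5. Upper bound

We begin with exponential tightness. For $\ell>0$ and an integer $j\ge2$, let $\mathcal K_{\ell,j}$ be the set of trajectories such that
$$\rho(\mu_t,\mu_{t'})\le\frac{4\ell}{\log k}\qquad\text{for all integers }2\le k\le j\text{ and all }|t-t'|\le T/k .$$
These sets are closed for $\rho_{[0,T]}$ and decrease with $j$. Their intersection $\mathcal K_\ell$ consists of continuous trajectories.

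**Proposition 5.1.**

(a) *If $\mu^{(i)}\in\mathcal K_{\ell,j_i}$ and $j_i\to\infty$, then a subsequence converges uniformly to a point of $\mathcal K_\ell$. In particular, $\mathcal K_\ell$ is compact for $\rho_{[0,T]}$.*

(b) *For $n\ge2$ there is an event $\mathcal G_\ell$ on which $\mathcal N\le3\ell n$ and $\mu^\gamma\in\mathcal K_{\ell,n}$. Its complement has probability at most $n^2e^{-n(\ell-T)}$, under $P^\gamma$ and under every $P^\gamma_\mu$.*

**Proof.** (a) Since $\mathcal M(Z)$ is compact, a subsequence converges at all rational multiples of $T$. Along it, $\limsup_{i,i'\to\infty}\rho_{[0,T]}(\mu^{(i)},\mu^{(i')})\le8\ell/\log k$ for every $k$. So it converges uniformly, and its limit lies in every $\mathcal K_{\ell,j}$.

(b) Let $\mathcal G_\ell$ be the event that, for all $2\le k\le n$ and $1\le i\le k$, the interval $((i-1)T/k,\,iT/k]$ contains at most $n\ell/\log k$ flips. The case $k=2$ gives $\mathcal N\le3\ell n$. A flip moves $\mu^\gamma_t$ by at most $2/n$, and an interval $(t,t']$ of length at most $T/k$ meets at most two of these intervals. Hence $\mu^\gamma\in\mathcal K_{\ell,n}$ on $\mathcal G_\ell$.

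All flip rates are at most one. So the number of flips in one of the intervals is stochastically dominated by a Poisson variable $R$ of mean $nT/k$, and
$$P(R>n\ell/\log k)\le e^{-n\ell}\,E\,k^R=e^{-n\ell+nT(k-1)/k}\le e^{-n(\ell-T)}.$$
There are at most $n^2$ intervals. ∎

Set $C_\ell=6\ell+2T$. For a continuous trajectory $\mu$ and small $\gamma$, Lemma 4.2 now gives
$$e^{-nC_\ell\omega(\delta)}\le\frac{dP^\gamma}{dP^\gamma_\mu}\le e^{nC_\ell\omega(\delta)}\qquad\text{on }\mathcal G_\ell\cap\{\mu^\gamma\in\mathcal V_\delta(\mu)\}. \tag{5.1}$$

**Proposition 5.2.** *Let $\mu$ be a continuous trajectory and let $b<I(\mu)$. There is $\delta>0$ such that*
$$\limsup_{\gamma\to0}\frac1n\log P^\gamma(\mu^\gamma\in\mathcal V_\delta(\mu))\le-b .$$

**Proof.** By (4.1), choose $f$ with $[\mu,f]-\Psi_\mu(f)>b$, and take $\ell>|b|+T$. By (5.1) and Chebyshev's inequality,
$$P^\gamma(\mu^\gamma\in\mathcal V_\delta(\mu))\le P^\gamma(\mathcal G_\ell^c)+\exp\Big\{nC_\ell\omega(\delta)-n\inf_{\mu'\in\mathcal V_\delta(\mu)}[\mu',f]\Big\}\,E^\gamma_\mu\, e^{n[\mu^\gamma,f]} .$$
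The first term is at most $e^{-nb}$ for small $\gamma$. The exponential rate of the second tends to $\Psi_\mu(f)-[\mu,f]<-b$ as $\delta\to0$. ∎

**Proof of the upper bound in Theorem 2.2.** Let $\mathcal F$ be closed, hence closed for $\rho_{[0,T]}$. Take $b<\inf_{\mathcal F}I$ and $\ell>|b|+T$. Cover the compact set $\mathcal F\cap\mathcal K_\ell$ by finitely many balls given by Proposition 5.2, and call their union $\mathcal U$.

For large $n$ we have $\mathcal F\cap\mathcal K_{\ell,n}\subset\mathcal U$. Otherwise Proposition 5.1(a) would produce a point of $\mathcal F\cap\mathcal K_\ell$ outside $\mathcal U$. Therefore
$$P^\gamma(\mu^\gamma\in\mathcal F)\le P^\gamma(\mathcal G_\ell^c)+P^\gamma(\mu^\gamma\in\mathcal U)\le e^{-nb+o(n)} .$$
Let $b$ increase to $\inf_{\mathcal F}I$. ∎

## 6. Lower bound

We first prove Cramér's lower bound in the form we need. The quadratic penalty in the proof provides a tilt even when $y$ lies on the boundary of the attainable values.

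**Lemma 6.1.** *For each $\gamma$ let $X=\frac1n\sum_{x\in\Lambda_\gamma}Y_x$, where the $Y_x$ are independent vectors in $\mathbb R^k$ with $|Y_x|\le C$, and $k,C$ do not depend on $\gamma$. Suppose that*
$$\psi_\gamma(\xi):=\frac1n\log E\,e^{n\xi\cdot X}\longrightarrow\psi(\xi)\qquad\text{for every }\xi\in\mathbb R^k .$$
*Let $y\in\mathbb R^k$ and $b<\infty$ satisfy $\xi\cdot y-\psi(\xi)\le b$ for all $\xi$. Then, for every $\eta>0$,*
$$\liminf_{\gamma\to0}\frac1n\log P(|X-y|<\eta)\ge-b .$$

**Proof.** Taking $\xi=0$ shows that $b\ge0$. Choose $\varepsilon>0$ with $2\varepsilon b<\eta^2$, and let $\xi_\gamma$ maximize
$$\xi\cdot y-\psi_\gamma(\xi)-\tfrac\varepsilon2|\xi|^2 .$$
The functions $\psi_\gamma$ are $C$-Lipschitz and vanish at $0$. So the $\xi_\gamma$ exist and are bounded, and $\psi_\gamma\to\psi$ uniformly on bounded sets. Comparison with $\xi=0$ gives
$$\tfrac\varepsilon2|\xi_\gamma|^2\le\xi_\gamma\cdot y-\psi_\gamma(\xi_\gamma)\le b+o(1). \tag{6.1}$$
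In particular, $\limsup|\varepsilon\xi_\gamma|\le\sqrt{2\varepsilon b}<\eta$.

Define $d\widehat P=\exp\{n\xi_\gamma\cdot X-n\psi_\gamma(\xi_\gamma)\}\,dP$. Under $\widehat P$ the $Y_x$ are still independent, and the mean of $X$ is $\nabla\psi_\gamma(\xi_\gamma)=y-\varepsilon\xi_\gamma$. By Chebyshev's inequality, the event
$$A=\{|X-y+\varepsilon\xi_\gamma|\le n^{-1/4}\}$$
has $\widehat P(A)\to1$. For small $\gamma$ it is contained in $\{|X-y|<\eta\}$. On $A$, by (6.1),
$$\frac1n\log\frac{d\widehat P}{dP}\le\xi_\gamma\cdot y-\psi_\gamma(\xi_\gamma)-\varepsilon|\xi_\gamma|^2+n^{-1/4}|\xi_\gamma|\le b+o(1).$$
Hence $P(A)\ge e^{-nb-o(n)}\widehat P(A)$. ∎

**Proposition 6.2.** *If $I(\mu)<\infty$, then for every $\delta>0$,*
$$\liminf_{\gamma\to0}\frac1n\log P^\gamma(\mu^\gamma\in\mathcal V_\delta(\mu))\ge-I(\mu).$$

**Proof.** The trajectory $\mu$ is continuous. Let $\ell=I(\mu)+T+1$, let $(f_i)$ be dense in $\mathcal C(Z_T)$, and put $X_k(\mu')=([\mu',f_i])_{i\le k}$. There is $k\ge2$ such that
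$$\mu'\in\mathcal K_{\ell,k}\ \text{ and }\ |X_k(\mu')-X_k(\mu)|<1/k\quad\Longrightarrow\quad\mu'\in\mathcal V_\delta(\mu). \tag{6.2}$$
Otherwise, by Proposition 5.1(a), a sequence of counterexamples would have a uniform limit point $\mu'$. This would be a continuous trajectory with $\rho_{[0,T]}(\mu',\mu)\ge\delta$ and $[\mu',f_i]=[\mu,f_i]$ for all $i$, which is impossible.

Under $P^\gamma_\mu$, the vector $X_k(\mu^\gamma)$ is the average of the bounded independent vectors
$$Y_x=\Big(\int_0^Tf_i(t,z_x)\,\sigma_t(x)\,dt\Big)_{i\le k}.$$
By Proposition 4.3, Lemma 6.1 applies with $\psi(\xi)=\Psi_\mu(\sum_i\xi_if_i)$, $y=X_k(\mu)$, $b=I(\mu)$ and $\eta=1/k$. Combining it with (6.2) and Proposition 5.1(b), we get
$$P^\gamma_\mu\big(\mathcal G_\ell\cap\{\mu^\gamma\in\mathcal V_\delta(\mu)\}\big)\ge e^{-nI(\mu)-o(n)}-n^2e^{-n(I(\mu)+1)}\ge e^{-nI(\mu)-o(n)} .$$
By (5.1), the lower limit in the statement is at least $-I(\mu)-C_\ell\omega(\delta)$. The same bound holds with any smaller radius in place of $\delta$, since smaller balls have smaller probability. Let that radius tend to zero. ∎

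**End of the proof of Theorem 2.2.** An open set contains a ball $\mathcal V_\delta(\mu)$ around each of its points. So Proposition 6.2 gives the lower bound.

It remains to study the level sets. Fix $b\ge0$ and $\ell>b+T$. If $\mu\notin\mathcal K_\ell$, some ball around $\mu$ misses $\mathcal K_{\ell,n}$ for all large $n$. That ball has probability at most $n^2e^{-n(\ell-T)}$, so Proposition 6.2 forces $I(\mu)\ge\ell-T>b$. Thus $\{I\le b\}\subset\mathcal K_\ell$.

Next let $\mu\in\mathcal K_\ell$ and $I(\mu)>b'>b$. Proposition 5.2 gives an open ball around $\mu$ of probability at most $e^{-nb'+o(n)}$. By Proposition 6.2, $I\ge b'$ on that ball. Hence $\{I\le b\}$ is closed in $\mathcal K_\ell$. It is therefore compact for $\rho_{[0,T]}$, and so also for the Skorohod topology. In particular, $I$ is lower semicontinuous. ∎

**Remark 6.3.** The hydrodynamic limit is a consequence. For $|m|\le1$, the function $B$ is smooth and convex in $v$, so $L(h,m,g)=0$ exactly when $g=\partial_vB(h,m,0)=\tanh h-m$. The zeros of $I$ therefore solve
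$$\dot\phi_t=-\phi_t+\tanh h_{\phi_t\nu},\qquad\phi_0=m_0 .$$
By Gronwall's lemma in $L^1(\nu)$, this equation has at most one solution. Theorem 2.2 then shows that $I$ has exactly one zero, and that $\mu^\gamma$ converges to it in probability, exponentially fast.

## 7. Appendix

**Proof of Lemma 3.2.** The inequality $\le$ is immediate from (3.3). For the converse, enumerate the rationals as $v_1=0,v_2,\dots$. At each point let $V_k$ be the first of $v_1,\dots,v_k$ that maximizes $gv-B(h,m,v)$. Then $V_k$ is bounded and measurable. The functions $gV_k-B(h,m,V_k)$ are non-negative and increase to $L(h,m,g)$. Apply monotone convergence. ∎

**Proof of Proposition 3.4.** Call the supremum $S$. The space $\mathcal T$ is uniformly dense in $\mathcal C_0([0,T)\times Z)$. By Lusin's theorem, it follows that

$(\ast)$ given a finite measure on $[0,T)\times Z$, every bounded Borel function is the almost everywhere limit of a uniformly bounded sequence in $\mathcal T$.

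*Step 1: $\mu$ is admissible with $\dot\phi=g\in L^1(\nu_T)$ if and only if $\Theta(V)=\int gV\,d\nu_T$ for all $V\in\mathcal T$.*

Put $\tilde\phi_t=m_0+\int_0^tg_{t'}\,dt'$. Integrating by parts in time,
$$\Theta(V)-\int gV\,d\nu_T=\int\tilde\phi\,\dot V\,d\nu_T-[\mu,\dot V].$$
Here $\dot V$ is an arbitrary continuous function, and both $\mu_t$ and $\tilde\phi_t\nu$ are weak\* continuous in $t$. So the right side vanishes for all $V$ exactly when $\mu_t=\tilde\phi_t\nu$ for all $t$.

*Step 2: if $\mu$ is admissible, then $S=I(\mu)$.*

By Step 1, $S$ is the supremum over $\mathcal T$ of $\int\{\dot\phi V-B(h,\phi,V)\}\,d\nu_T$. By $(\ast)$ and dominated convergence, the supremum is unchanged if $V$ ranges over all bounded Borel functions. Lemma 3.2 identifies it with $I(\mu)$.

*Step 3: if $S<\infty$, then $\mu$ is admissible.*

Since $|\phi|\le1$, every $V\in\mathcal T$ satisfies
$$\Theta(V)\le S+\int(e^{2|V|}-1)\,d\nu_T . \tag{7.1}$$
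So the linear functional $\Theta$ is bounded for the supremum norm. By the Riesz representation theorem, $\Theta(V)=\int V\,d\kappa$ for a finite signed measure $\kappa$ on $[0,T)\times Z$. By $(\ast)$, applied to $|\kappa|+\nu_T$, the bound (7.1) holds for $\int V\,d\kappa$ with any bounded Borel $V$.

If $\nu_T(A)=0$, the choice $V=\pm k\mathbf 1_A$ gives $k|\kappa(A)|\le S$ for all $k>0$. Hence $\kappa(A)=0$. By the Radon–Nikodym theorem $\kappa=g\,\nu_T$ with $g\in L^1(\nu_T)$, and Step 1 shows that $\mu$ is admissible.

Steps 2 and 3 give $S=I(\mu)$ in all cases. ∎

## References

[BMOST] Benois, O., Mourragui, M., Orlandi, E., Saada, E., Triolo, L. Quenched large deviations for Glauber evolution with Kac interaction and random field. arXiv:1105.6290 (2011).

[BS] Borkar, V. S., Sundaresan, R. Asymptotics of the invariant measure in mean field models with jumps. *Stochastic Systems* **2** (2012); arXiv:1107.4142.

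[C] Comets, F. Nucleation for a long range magnetic model. *Ann. Inst. H. Poincaré Probab. Statist.* **23** (1987), 135–178.

[CK] Collet, F., Kraaij, R. C. Path-space moderate deviation principles for the random field Curie–Weiss model. arXiv:1705.00988 (2017).

[DD] Dai Pra, P., den Hollander, F. McKean–Vlasov limit for interacting random processes in random media. *J. Stat. Phys.* **84** (1996), 735–772.

[DG] Dawson, D. A., Gärtner, J. Large deviations from the McKean–Vlasov limit for weakly interacting diffusions. *Stochastics* **20** (1987), 247–308.

[DZ] Dembo, A., Zeitouni, O. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[F] Fleming, W. H. Exit probabilities and optimal stochastic control. *Appl. Math. Optim.* **4** (1978), 329–346.

[FK] Feng, J., Kurtz, T. G. *Large Deviations for Stochastic Processes*. American Mathematical Society, 2006.

[K1] Kraaij, R. C. Large deviations of the trajectory of empirical distributions of Feller processes on locally compact spaces. arXiv:1401.2802 (2014).

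[K2] Kraaij, R. C. Large deviations for Markov jump processes with mean-field interaction via the comparison principle for an associated Hamilton–Jacobi equation. arXiv:1502.05185 (2015).

[KUH] Kac, M., Uhlenbeck, G., Hemmer, P. C. On the van der Waals theory of the vapor-liquid equilibrium. I. *J. Math. Phys.* **4** (1963), 216–228.

[L] Léonard, C. Large deviations for long range interacting particle systems with jumps. *Ann. Inst. H. Poincaré Probab. Statist.* **31** (1995), 289–323.

[M] MacLaurin, J. Large deviations of mean-field jump-Markov processes on structured sparse disordered graphs. arXiv:2410.13682 (2024).

[Mu] Müller, P. E. Path large deviations for interacting diffusions with local mean-field interactions in random environment. arXiv:1512.05323 (2015).

[P] Presutti, E. *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics*. Springer, 2009.

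[QRV] Quastel, J., Rezakhanlou, F., Varadhan, S. R. S. Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$. *Probab. Theory Related Fields* **113** (1999), 1–84.
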